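# Chiral Long-Range Order in Lattice Gross–Neveu Models, Uniformly in the Ultraviolet Cutoff

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fabbri and Goller proved Long-Range Order in three two-dimensional lattice Gross–Neveu models, for small coupling $\lambda$ and a large even number $N$ of flavors. Their threshold in $N$ diverges as $\lambda\to0$. For naive and staggered fermions with on-site interaction we obtain a threshold independent of $\lambda$, so that the order survives, at fixed $N$, as the ultraviolet cutoff is removed. Over the whole range of couplings, these two models are ordered if $N\ge C(1+\lambda)$ and disordered if $N\le c\lambda$, with $N$ even in the staggered case. For the third model, with plaquette interaction, the uniform statement is false. Finally, when $\lambda$ is bounded away from zero we remove the parity condition on $N$ in all three models.

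## 1 Introduction

The Gross–Neveu model [GN] is asymptotically free, and it is expected to break its discrete Chiral symmetry at every small coupling. The two halves of this picture have so far been treated separately. The ultraviolet problem was solved in the presence of an infrared cutoff in [GK, FMRS]; see also [Du]. With a fixed ultraviolet cutoff and large $N$, mass generation was proved by Kopper, Magnen and Rivasseau [KMR].

The closest work is that of Fabbri and Goller [FG], on the lattice models of [CER]. Using Reflection Positivity and a Peierls argument [FILS, FL], they proved Long-Range Order (LRO) for $\lambda\le\lambda_0$ and even $N\ge N_0(\lambda)$. Removing the cutoff means sending $\lambda\to0$, and in this limit their $N_0(\lambda)$ diverges. They single out LRO uniformly in the cutoff as a major open problem.

We prove three results:

1. LRO uniformly in the cutoff, at fixed large $N$, for the two models with on-site interaction;
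2. LRO in all three models for $\lambda\ge\lambda_0$ and $N\ge N_0\lambda$, for any $\lambda_0>0$ and either parity of $N$;
3. absence of LRO in the on-site models for $\lambda\ge CN$, and in the plaquette model for $\lambda N^2\le c$.

For the first result, Reflection Positivity reduces the problem to estimates on tori of fixed physical size, and these are needed only up to factors $e^{\epsilon N}$. On such tori a fermionic Renormalization Group, uniform in $N$, compares the model with a reference model that has a bounded number of bosonic modes. The reference model is treated by Laplace's method.

The plan of combining a finite-volume criterion with two trajectories matched at a terminal coupling appears in the recent work [OA] on the $O(4)$ model. The criterion there requires a doubling defect smaller than an absolute constant and yields a gap. Ours tolerates a defect $\epsilon N$ and yields Chessboard Estimates. The fermionic bounds we use are those of [GK, Le, SW], and the treatment of irrelevant terms is in the spirit of [GMR]. The role of one-site shifts in forbidding mass counterterms is known from perturbation theory [GS, JMP].

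Section 2 defines the models and states the results. Section 3 derives the consequences of Reflection Positivity. Section 4 proves LRO, assuming one proposition on small tori. Section 5 constructs the Renormalization Group flow and Section 6 proves the proposition. Appendix A treats the absence of order.

**Outlook.** We do not construct the continuum Schwinger functions, and we do not prove a mass gap. Small values of $N$ remain open, as does the uniform statement for staggered fermions with odd $N$.

## 2 The Models

**Conventions.** We work on tori $\mathbb T$ with even sides, with anti-periodic boundary conditions for fermions. The square torus of side $L$ is $\Lambda_L$. A *cell* is a set $y+\{0,1\}^2$ with $y\in(2\mathbb Z)^2$. We write $\int_p=\int_{[-\pi,\pi]^2}d^2p/(2\pi)^2$. Positive constants $C,c$ may change from line to line. Set
$$\nabla_\nu f(x)=\tfrac12\big(f(x+e_\nu)-f(x-e_\nu)\big),\qquad D=\nabla_0+(-1)^{x_0}\nabla_1 .$$
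The operator $D$ is real and antisymmetric, and it anticommutes with $\Gamma_5=(-1)^{x_0+x_1}$. The operator $-D^2$ is the Fourier multiplier $s(p)^2=\sin^2p_0+\sin^2p_1$.

The action of each model is the kinetic term of $N$ flavors minus $\frac{\lambda}{2N}\sum_{x\in\Lambda^\alpha_L}(\bar\psi\psi)_x^2$.

- **NN:** the kinetic operator is $\sum_\nu\gamma_\nu\nabla_\nu$, with $2\times2$ Dirac matrices, and $x$ runs over sites.
- **SN:** the kinetic operator is $D$ and $x$ runs over sites.
- **SP:** the kinetic operator is $D$, $x$ runs over cells, and $(\bar\psi\psi)_x$ includes the sum over the cell.

As in [FG], $L\in4\mathbb N$, and $L\in8\mathbb N$ for SP. Conjugation by $\gamma_0^{x_0}\gamma_1^{x_1}$ turns the naive operator into two copies of $D$. Hence NN with parameters $(\lambda,N)$ is SN with parameters $(2\lambda,2N)$, and all proofs are given for SN and SP.

**Effective bosonic measure.** Put $g=\lambda$ for SN and $g=4\lambda$ for SP. The Hubbard–Stratonovich transformation gives
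$$d\mu(\phi)=Z^{-1}\det(D-\phi)^N\,dP(\phi),\qquad dP\propto e^{-\frac N{2g}\sum_{x\in\mathbb T}\phi_x^2}d\phi .$$
Here $P$ is a probability measure, and for SP the field $\phi$ is constant on cells. For odd $N$ the measure $\mu$ is signed.

**Order parameter.** Let $\phi_A$ be the average of $\phi$ over a set $A$. Integration by parts gives
$$M_L^2\doteq\frac{\lambda^2}{N^2|\Lambda_L^\alpha|^2}\sum_{x,y}\big\langle(\bar\psi\psi)_x(\bar\psi\psi)_y\big\rangle=\langle\phi_{\Lambda_L}^2\rangle-\frac{\lambda}{N|\Lambda^\alpha_L|}.$$
The mean-field value $\varphi^\star>0$ of [FG] solves $1/g=\int_p(s^2+\varphi^{\star2})^{-1}$. As $g\to0$, $\log(1/\varphi^\star)=\frac{\pi}{2g}+O(1)$.

Given $\ell$, the *blocks* are the squares $\ell y+[0,\ell)^2$, $y\in\mathbb Z^2$, contained in $[0,L)^2$. A *domino* is the union of two adjacent blocks.

### 2.1 Main results

**Theorem 1 (LRO uniformly in the cutoff).** *For every $\varepsilon\in(0,1)$ there are $\lambda_0,N_0>0$, depending only on $\varepsilon$, with the following property. Consider NN with $N\ge N_0$, or SN with even $N\ge N_0$, and let $0<\lambda\le\lambda_0$. Then there are $\mathfrak m>0$ and $\ell\in2\mathbb N$, independent of $L$, with*
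$$|\log(\mathfrak m/\varphi^\star)|+|\log(\ell\varphi^\star)|\le\varepsilon/\lambda ,$$
*such that for all $L\ge L_0(\lambda,\varepsilon)$ and all blocks $B,B'$,*
$$|M_L^2-\mathfrak m^2|\le\varepsilon\mathfrak m^2,\qquad|\langle\phi_B\phi_{B'}\rangle-\mathfrak m^2|\le\varepsilon\mathfrak m^2 .$$

**Theorem 2 (All other couplings, either parity).** *For all $\varepsilon,\lambda_0>0$ there is $N_0$ with the following property. In each of the three models, for every $\lambda\ge\lambda_0$ and every integer $N\ge N_0\lambda$,*
$$|M_L^2-\varphi^{\star2}|\le\varepsilon\varphi^{\star2}$$
*for all large $L$. For even $N$ the threshold in $L$ does not depend on $N$.*

**Theorem 3 (Absence of LRO).** *There are absolute constants $C,c>0$ such that $M_L^2=O(L^{-2})$ in each of the following cases:*

*(a) NN, or SN with even $N$, when $\lambda\ge CN$;*

*(b) SP, when $\lambda N^2\le c$.*

**Remark 1.**

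1. **The phase diagram.** NN, and SN with even $N$, have LRO whenever $N\ge C(1+\lambda)$. By Theorem 3(a), the linear growth in $\lambda$ is optimal.
2. **Removal of the cutoff.** The length $\ell$ is comparable, uniformly in $\lambda$ and $N$, to the length at which the running coupling reaches a fixed small value. Taking the lattice spacing to be $1/\ell$ is therefore the usual renormalization condition. Theorem 1 then says that the averages of the renormalized field $\phi/\mathfrak m$ over unit squares are ordered, uniformly as the spacing tends to zero at fixed $N$.
3. **The plaquette model.** SP has the correct formal continuum limit [FG, App. C], but it lacks one-site shift symmetry. Its interaction generates a chirally invariant mass of order $\lambda/N$, which is the mechanism behind Theorem 3(b).

## 3 Reflection Positivity

Reflection Positivity of $\mu$ was proved in [FG]. To compare different tori we need it in transfer-matrix form. Let $\phi_t$ be the field on the row $x_0=t$, and put
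$$M_t(\phi_t)=\begin{pmatrix}2\phi_t-2(-1)^t\nabla_1&1\\1&0\end{pmatrix}.$$
Consider the map $(\Psi_t)\mapsto(\Psi_{t+1}-M_t\Psi_t)$ on anti-periodic sequences. Its determinant is $\pm\det(1+M_{L_0-1}\cdots M_0)$. Eliminating the lower components shows that it also equals $\pm\det 2(D-\phi)$, and constant fields fix the relative sign. If $\mathsf F(M)$ denotes the $N$-th tensor power of the action of $M$ on the exterior algebra, we obtain
$$\det(D-\phi)^N=2^{-N|\mathbb T|}\operatorname{Tr}\mathsf F(M_{L_0-1})\cdots\mathsf F(M_0).$$

Integrating over the field in a strip, with or without an observable, assigns a finite matrix to the strip. Since $M_{t+1}(\cdot)=M_t(\cdot)^{\mathsf T}$, reflecting the strip transposes this matrix. Hence $\mu$ is reflection positive for every $N$ (between cells for SP), and
$$Z(L_0,L_1)=\operatorname{Tr}\mathsf A^{L_0/2},\qquad \mathsf A=\mathsf A(L_1)\ge0,\quad \mathsf A\ne0 .$$
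The gauge transformation $(-1)^{x_0x_1}$ exchanges the roles of the two axes.

We will use the Chessboard Estimate [FILS], which requires only Reflection Positivity. Suppose that rectangles of area $v$ tile $\mathbb T$, with an even number in each direction, and let the $F_i$ be real functions on distinct rectangles. Then
$$\Big|\Big\langle\prod_iF_i\Big\rangle\Big|\le\prod_i\big\langle\text{product of all reflected copies of }F_i\big\rangle^{v/|\mathbb T|}.\tag{CE}$$

Write $f(L_0,L_1)=(L_0L_1)^{-1}\log Z(L_0,L_1)$. Given $L_*$, the *small tori* are those with both sides in $\{L_*,2L_*\}$.

**Lemma 3.1.** *Suppose that $|f-f_0|\le\vartheta$ on the small tori. Then, for even $L\ge L'\ge2L_*$,*
$$f(L',L)\ge f_0-7\vartheta,\qquad f(L',L)-f(L,L)\le8\vartheta L_*\big(\tfrac1{L'}-\tfrac1L\big).$$

*Proof.* In terms of Schatten norms, $f(L_0,L_1)=\frac1{2L_1}\log\|\mathsf A\|_{L_0/2}$. This is a convex nondecreasing function of $1/L_0$. Therefore
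$$0\le f(L',L_1)-f(L,L_1)\le2L_*\big(\tfrac1{L'}-\tfrac1L\big)\big[f(L_*,L_1)-f(2L_*,L_1)\big].$$
Take $L'=2L_*$ and $L_1\in\{L_*,2L_*\}$, and then exchange the axes. This shows that $f(L_*,L)$ and $f(2L_*,L)$ lie in $[f_0-3\vartheta,f_0+\vartheta]$. Applying the inequality again with $L_1=L$ gives both claims. ∎

**Lemma 3.2.** *Consider SN with even $N$, under the hypothesis of Lemma 3.1, with $L_*=4\ell$ and $\ell$ even. Let $\mathcal E$ be an event on a block or a domino, invariant under the reflections of that rectangle. Let $p$ be its probability on $\Lambda_{L_*}$. Then on $\Lambda_L$, $L\ge2L_*$, the probability that $\mathcal E$ occurs on $r$ given rectangles of one tiling is at most $(e^{C\vartheta L_*^2}p^{1/16})^r$.*

*Proof.* Let the rectangles have size $a\times b$, and let $L'$ be the largest multiple of $L_*$ not exceeding $L$. Suppose that the given rectangles occupy $I$ strips of width $a$, with $r_i$ of them in the $i$-th strip. The matrices $\mathsf A_i$ of these strips are symmetric. Hölder's inequality and $\|\mathsf A_i\|_{L/a}\le\|\mathsf A_i\|_{L'/a}$ give
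$$\log Z_{L,L}(\text{event})\le\sum_i\frac a{L'}\log Z_{L',L}(\mathcal E_i)+(L-aI)Lf(L,L),$$
where $\mathcal E_i$ repeats the $i$-th pattern in every strip. In the other direction, the same argument and $\|\cdot\|_{L/b}\le\|\cdot\|_{L_*/b}$ give
$$\log Z_{L',L}(\mathcal E_i)\le\frac{r_ib}{L_*}\log Z_{L',L_*}(\mathcal E\text{ everywhere})+(L-br_i)L'f(L',L).$$
Monotonicity of the Schatten norms also gives $Z_{L',L_*}(\mathcal E\text{ everywhere})\le(pZ(L_*,L_*))^{L'/L_*}$. The logarithm of the probability is therefore at most
$$IaL\,[f(L',L)-f(L,L)]+rab\,\big[f(L_*,L_*)-f(L',L)+L_*^{-2}\log p\big].$$
Now apply Lemma 3.1, using $I\le r$ and $L-L'\le L_*$. ∎

## 4 Long-Range Order

We use a form of the Peierls argument that does not require a positive measure.

**Lemma 4.1.** *Let $\varsigma_B=\pm1$ be variables on a finite planar square grid, distributed according to a signed measure of total mass one. Let $b_e$ be the indicator that the signs differ across the edge $e$. Suppose that $|\langle\prod_{e\in F}b_e\rangle|\le p^{|F|}$ for every edge set $F$, with $p$ small. Then $|\langle\varsigma_B\varsigma_{B'}\rangle-1|\le Cp$.*

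*Proof.* Call two edges adjacent if they bound a common inner face. A *contour* is a connected edge set containing an even number of edges of each inner face. It is *separating* if some path from $B$ to $B'$, and hence every such path, crosses it an odd number of times. The components of $\{b_e=1\}$ are contours, so
$$\varsigma_B\varsigma_{B'}=\prod_{\mathcal C\text{ separating}}\big(1-2\cdot\mathbb 1[\mathcal C\text{ is a component}]\big).$$
Expand the product. Only families of disjoint, non-adjacent contours contribute. If such a family has union $F$, its indicator is $\prod_Fb_e\prod_{\partial F}(1-b_e)$, with $|\partial F|\le6|F|$. The expectation of this is at most $(p(1+p)^6)^{|F|}\le(2p)^{|F|}$ in modulus.

A separating contour with $j$ edges lies within distance $Cj$ of $B$ or $B'$, so there are at most $C^j$ of them. The total is bounded by $\exp(2\sum_{j\ge1}(2Cp)^j)-1$. ∎

The main input for Theorem 1 is the following proposition, proved in Sections 5 and 6.

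**Proposition 4.2.** *Consider SN. Let $\eta\in(0,\frac14)$ and $K\ge K_0(\eta)$. For all $g\le g_0(\eta,K)$ and all even $N\ge N_0(\eta,K)$ there are $\mathfrak m>0$, $\ell\in2\mathbb N$ and $f_0\in\mathbb R$ such that, with $L_*=4\ell$:*

1. *$|\log(\mathfrak m/\varphi^\star)|+|\log(\ell\varphi^\star)|\le\eta/g$;*
2. *$|f-f_0|\le CN/(KL_*^2)$ on the small tori;*
3. *on $\Lambda_{L_*}$, for every block or domino $A$ and every $r\ge\eta$,*
$$\mu\big(\big||\phi_A/\mathfrak m|-1\big|>r\big)\le e^{-c\eta^2N(1+r)}.$$

*The constants $C,c$ are absolute.*

### 4.1 Proof of Theorem 1

Put $X_A=\phi_A/\mathfrak m$ and $\varsigma_B=\operatorname{sgn}X_B$, and take $K\gg\eta^{-2}$. By Lemma 3.2, item 3 holds on every $\Lambda_L$ with $L\ge2L_*$, with a smaller $c$. Thus $\langle(X_B-\varsigma_B)^2\rangle\le2\eta^2$ for large $N$.

If the two blocks of a domino have opposite signs, then one of the three averages $X_B$, $X_{B'}$, $X_{B\cup B'}$ is at distance more than $\frac14$ from $\pm1$. On $\Lambda_{L_*}$ this has probability at most $3e^{-c\eta^2N}$. In any set of edges between blocks, at least a quarter belong to a single domino tiling. By Lemma 3.2, Lemma 4.1 applies with $p=e^{-c\eta^2N}$. Hence, for large $N$,
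$$|\langle X_BX_{B'}\rangle-1|\le C\eta\qquad\text{for all }B,B'.$$

The sites not covered by blocks form a fraction at most $2\ell/L$. Conditionally on the other variables, the law of $\phi_x$ is a Gaussian times the square of a polynomial of degree at most $N/2$. The Hermite recurrence then gives $\langle\phi_x^2\rangle\le4g$. So the uncovered sites and the contact term are negligible for $L\ge L_0(\lambda,\varepsilon)$. Choosing $\eta=c\varepsilon$ completes the proof. ∎

### 4.2 Proof of Theorem 2

In this subsection $g\ge g_0>0$, and constants may depend on $g_0$.

**A lower bound on the action.** On every sufficiently large torus, the equation $1/g=|\mathbb T|^{-1}\sum_p(s^2+m^2)^{-1}$ has a solution with $cg\le m^2\le g$. This solution tends to $\varphi^\star$ as the torus grows. Put
$$\mathcal S(\phi)=\frac1{2g}\sum_x\phi_x^2-\log|\det(D-\phi)|,\qquad\omega^2=m^2-D^2,\qquad H=\phi^2-m^2+[D,\phi].$$
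Then $(D-\phi)^{\mathsf T}(D-\phi)=\omega^2+H$. With $\mathsf B=\omega^{-1}H\omega^{-1}$, the equation for $m$ gives
$$\mathcal S(\phi)-\mathcal S(m)=\tfrac12\operatorname{tr}\big(\mathsf B-\log(1+\mathsf B)\big).\tag{4.1}$$

Let $Y$ be symmetric with $\|Y\|\le\frac12$. From $\log\det(1+\mathsf B)(1-Y)\le\operatorname{tr}[(1+\mathsf B)(1-Y)-1]$ we get
$$\operatorname{tr}\big(\mathsf B-\log(1+\mathsf B)\big)\ge\operatorname{tr}\mathsf BY-\operatorname{tr}Y^2 .$$
Put $\Omega=m^2+2$ and choose $Y=\omega\mathsf K\omega$, where $\mathsf K_{xy}=(10\Omega)^{-1}\operatorname{sgn}(H_{xy})\min(|H_{xy}|/\Omega,1)$. Since $H$ has at most five entries per row, $\|Y\|\le\frac12$. With $\varrho(t)=\min(t^2,t)$, the right-hand side is at least $0.09\sum_{x,y}\varrho(|H_{xy}|/\Omega)$. In terms of $X=\phi/m$,
$$\mathcal S(\phi)-\mathcal S(m)\ge c\sum_x\varrho\big(\big||X_x|-1\big|\big)+\frac cg\sum_{x\sim y}\min(|X_x-X_y|^2,1).\tag{4.2}$$

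The normalized Gaussian measure supplies a factor comparable to $\sqrt N\,dX$ for each variable, and $\sqrt N\int e^{-cN\varrho(||X|-1|)}dX\le C$. A sign change across an edge costs at least $c/g$ in (4.2).

**A lower bound on $Z$.** We claim that
$$Z\ge c^{|\mathbb T|}e^{-N\mathcal S(m)}\qquad\text{on }\Lambda_L\text{ for large }L.\tag{4.3}$$
On the set $\sup_x|X_x-1|\le N^{-1/2}$ the determinant is positive and $\|\mathsf B\|\le CN^{-1/2}$. By (4.1), this set contributes at least the right-hand side of (4.3). This proves the claim for even $N$.

For odd $N$, expand $\log(s^2+t^2)$ in powers of $(\cos2p_0+\cos2p_1)/(2+2t^2)$. On tori with sides at least $L_*$, this shows that $\mathcal S(m)/|\mathbb T|$ differs from its infinite-volume limit $v$ by at most $C(1+cg)^{-L_*/2}$. We can make this $O(1/N)$ with some $L_*\le C\log(N/g)$.

A negative determinant requires a sign change of $\phi$. By (4.2), the negative contribution to $Z$ is at most $C^{|\mathbb T|}e^{-cN/g}e^{-N\mathcal S(m)}$. On the small tori this is negligible once $N/g$ is large. Thus $f=-Nv+O(1)$ on the small tori, and Lemma 3.1 gives (4.3).

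**Conclusion.** By (4.2) and (4.3), a single-variable function $F$ contributes to (CE) a factor at most
$$C\sqrt N\int|F(X)|e^{-cN\varrho(||X|-1|)}dX .$$
This is $O(1)$ for $F=\varsigma\doteq\operatorname{sgn}X$, and $O(N^{-1/2})$ for $F=X-\varsigma$ and for $F=X^2-1$. Similarly, an indicator function on a domino contributes at most $C$, and at most $Ce^{-cN/g}$ if it forces a sign change.

Given an edge set $F$, expand $\prod_Fb_e$ over the at most $4^{|F|}$ sign assignments at the endpoints. Apply (CE) with a domino tiling containing at least a quarter of $F$. This verifies the hypothesis of Lemma 4.1 with $p=Ce^{-cN/g}$. Therefore
$$|\langle X_xX_y\rangle-1|\le C\big(N^{-1/2}+e^{-cN/g}\big)\qquad\text{for all }x,y,$$
and Theorem 2 follows. ∎

## 5 The Renormalization Group flow

In Sections 5 and 6 we consider SN. We choose, in this order, a large absolute constant $\gamma$, a small $\theta=\theta(\eta)$, a large $K$ and a small $\delta$. The symbol $o(1)$ refers to the limit $g\to0$, $N\to\infty$ with these parameters fixed, and with no relation between $g$ and $N$. Constants $C,c$ may depend on $\gamma$ only.

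### 5.1 Norms

Let $h$ be a source that is constant on cells. An *interaction* is an even series $V(\psi,h)$ on $\mathbb Z^2$, invariant under $U(N)$ and under translations by $(2\mathbb Z)^2$. Its kernels $V_{d,l}$ have $d\ge2$ antisymmetrized fermion legs and $l\ge0$ source legs. Define
$$\|V\|_{a,r}=\sum_{d,l}r^da^{d/2+l-2}\sup_{\text{first fermion leg}}\ \sum_{\text{other legs}}|V_{d,l}|\,(1+a\operatorname{diam})^3 .$$
A fermion leg carries a position, a flavor and a bar index, and $\operatorname{diam}$ is the diameter of the set of positions. On a torus we use the same norm without the weight. Periodization does not increase the norm.

Let $\mathcal G$ be a flavor-diagonal covariance. It has *Gram constant* $\kappa\ge1$ at scale $a$ if $\mathcal G(x,x')=\langle f_x,f'_{x'}\rangle$ with $\|f_x\|^2,\|f'_{x'}\|^2\le\kappa^2a$. It has *decay constant* $\alpha\ge1$ if the row and column sums of $|\mathcal G(x,x')|(1+a|x-x'|)^3$ are at most $\alpha/a$. We write $\mathbb E_{\mathcal G}$ for Gaussian convolution.

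**Lemma 5.1.** *The following bounds hold uniformly in $N$.*

1. *$\|\mathbb E_{\pm\mathcal G}V\|_{a,r}\le\|V\|_{a,r+\kappa}$. The term of order $q$ in $\log\mathbb E_{\mathcal G}e^V$ has norm at most $(C\alpha)^{q-1}\|V\|_{a,r+3\kappa}^q$.*
2. *The same holds on a torus. For $\|h\|_\infty\le a$, the $\psi$-independent terms obey these bounds multiplied by $CN|\mathbb T|a^2$.*
3. *Suppose that the periodized covariance $\mathcal G^{\mathbb T}$ has Gram constant $\kappa$, and that $|\mathcal G^{\mathbb T}-\mathcal G|(x,x')\le\vartheta a(1+a|x-x'|)^3$ on $\mathbb Z^2\times\mathbb Z^2$. Then periodizing before or after the integration changes the term of order $q$ by at most $\vartheta(C\alpha)^q\|V\|^q_{a,r+5\kappa}$. For $\psi$-independent terms, multiply this by $CN|\mathbb T|a^2$.*

*Proof.* The first bound is Gram's inequality. For the others we use the tree formula [Le; SW, §3]. It expresses the term of order $q$ as $1/q!$ times a sum over trees on $q$ vertices. Each tree line contracts two legs with $\mathcal G$. The other legs are either external or enter a determinant with entries $t_{ii'}\mathcal G(x,x')$. The matrix $t$ is positive semidefinite with unit diagonal and is averaged over a probability measure. Gram's inequality therefore gives a factor $\kappa\sqrt a$ per leg in the determinant.

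Sum positions and flavors along the tree, starting from the fixed leg; the weight is submultiplicative. There are $(q-2)!/\prod_i(e_i-1)!$ trees with degrees $e_i$, and
$$\sum_ee\binom de(r+\kappa)^{d-e}\le(r+\kappa+2)^d .$$
The powers of $a$ match, and item 1 follows. For item 2, also sum over the fixed leg.

For item 3, write each tree line on the torus as a sum over images and unfold the tree. This gives the infinite-volume formula with $\mathcal G^{\mathbb T}$ in the determinant. Now interpolate linearly between $\mathcal G$ and $\mathcal G^{\mathbb T}$. The derivative of a $j\times j$ determinant has $j^2\le4^j$ terms, and this factor is absorbed by doubling $\kappa$. The factor $(1+a|x-x'|)^3$ is bounded by the weights of the vertices and tree lines. ∎

### 5.2 Scales, symmetries and local terms

Fix a smooth nonincreasing function $\chi$, equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$. Put
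$$a_j=\gamma^{-j},\quad\chi_j=\chi(s/a_j),\quad\rho_j=\chi(s/2a_j),\quad\mathcal G_{\ge j}=\chi_jD^{-1},\quad\mathcal G_j=\mathcal G_{\ge j}-\mathcal G_{\ge j+1}.$$
Then $\chi_0=\rho_0=1$, $\rho_j\chi_j=\chi_j$ and $\rho_j\rho_{j+1}=\rho_{j+1}$.

We have $\int_p\chi_j/s\le Ca_j$, and the same holds for momentum sums on tori with sides at least $1/a_j$. So $\mathcal G_j$ and $\mathcal G_{\ge j}$ have a Gram constant $\kappa$ at scale $a_j$ that is independent of $\gamma$. Moreover $\mathcal G_j$ decays faster than any power of $a_j|x-x'|$, and its decay constant depends only on $\gamma$. We abbreviate $\|\cdot\|_j=\|\cdot\|_{a_j,20\kappa}$.

Starting from
$$V_0=\sum_x\Big[\frac g{2N}(\bar\psi\psi)_x^2+gh_x(\bar\psi\psi)_x\Big],$$
define
$$V_{j+1}(\psi,\zeta_jh)=\big(\log\mathbb E_{\mathcal G_j}e^{V_j}\big)(\rho_{j+1}\psi,h),\tag{5.1}$$
dropping $\psi$-independent terms. The numbers $\zeta_j$, which normalize the source, are chosen below. Put $\Xi_j=\prod_{i<j}\zeta_i$.

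We use the Wick-ordered interaction $U_j=\mathbb E_{\mathcal G_{\ge j}}V_j$ as our variable. Since $D^{-1}(x,x)=0$, we have $U_0=V_0$. In this variable the linear part of the integration is the identity:
$$U_{j+1}(\psi,\zeta_jh)=\big(U_j+Q_j(U_j)\big)(\rho_{j+1}\psi,h).$$
By Lemma 5.1, $Q_j$ is analytic in a fixed ball, and $\|Q_j(U)\|_{a_j,1}\le C\|U\|_j^2$.

Regard the field in the cell $y$ as a vector $\psi_y\in\mathbb R^2\otimes\mathbb R^2$. Let $P$ run over the sixteen real matrices $\{1,\sigma_x,\sigma_z,\sigma_x\sigma_z\}^{\otimes2}$. The *local part* $\mathcal LV$ is the expression
$$\sum_y\Big[\bar\psi_y\mathsf M\psi_y+\sum_\nu\bar\psi_yz^\nu(\psi_{y+2e_\nu}-\psi_y)+\frac1{8N}\sum_{P,P'}G_{PP'}(\bar\psi_yP\psi_y)(\bar\psi_yP'\psi_y)+h_y\bar\psi_yS\psi_y\Big]$$
that has the same zeroth moments as $V$ in degrees $(2,0),(4,0),(2,1)$, and the same first moments in degree $(2,0)$. Each bilinear is summed over flavors, and $G$ is symmetric. By $U(N)$ invariance, $\mathcal LV$ exists and is unique for $N\ge2$. Composition with $\rho_j$ does not change it, and $|z|+|G|+|S|\le C\|V\|_{a,1}$.

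The four maps sending $f$ to
$$(-1)^{x_1}f(x+e_0),\quad f(x+e_1),\quad(-1)^{x_0}f(-x_0,x_1),\quad(-1)^{x_1}f(x_0,-x_1)$$
commute with $D$. For constant $h$ they preserve $V_0$, and hence every $U_j$. On $(2\mathbb Z)^2$-periodic fields they act as $\sigma_x\otimes\sigma_z$, $1\otimes\sigma_x$, $\sigma_z\otimes1$ and $1\otimes\sigma_z$. Under conjugation by these matrices, the sixteen $P$ have distinct characters. It follows that $\mathsf M$ and $S$ are scalars and that $G_{PP'}=g^P\delta_{PP'}$. The Chiral symmetry $(\psi,\bar\psi,h)\mapsto(\Gamma_5\psi,-\Gamma_5\bar\psi,-h)$ then forces $\mathsf M=0$.

Write $u=g^{1}$, and let $w$ collect $z$ and the remaining $g^P$, with the maximum norm. We choose $\zeta_j$ so that $S=u$ at every scale. The remainder $R_j$ is defined by
$$U_j=(\mathcal LU_j)\circ\rho_j+R_j,\qquad\mathcal LR_j=0 .$$
The first term has norm at most $C(u_j+|w_j|)$. Initially $R_0=0$, $g^P=g$ for the four diagonal $P$, and all other couplings vanish.

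**Lemma 5.2.** *There is $C_0$, independent of $\gamma$ and $N$, such that for large $\gamma$ and $\zeta\in[\frac34,\frac43]$,*
$$\|V(\rho_{j+1}\psi,h/\zeta)\|_{j+1}\le C_0\gamma\|V\|_{a_j,1}.$$
*If $\mathcal LV=0$, the factor $\gamma$ can be replaced by $\gamma^{-1}$. The same bounds hold for the derivative in $\zeta$, and the first bound holds on tori.*

*Proof.* In this proof constants are independent of $\gamma$. The operator $\rho_{j+1}$ is a convolution on $(2\mathbb Z)^2$, and the $m$-th differences of its kernel have weighted $\ell^1$ norm at most $Ca_{j+1}^m$. The kernel of degree $(d,l)$ therefore acquires a factor at most $C^d2^l\gamma^{2-d/2-l}$. Outside the three degrees entering $\mathcal L$, this is at most $C/\gamma$.

Suppose that $\mathcal LV=0$. Taylor expand the factors $\rho_{j+1}$ around the position of one leg, to first order in degree $(2,0)$ and to zeroth order in the other two degrees. The polynomial part drops out. If the legs span a diameter $t$, the remainder of order $m\in\{1,2\}$ has weighted norm at most
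$$C\big((a_{j+1}t)^m+(a_{j+1}t)^3\big)\le C\gamma^{-m}(1+a_jt)^3 .$$
This supplies the missing powers of $\gamma$. ∎

We now fix $\gamma\gg C_0$, and put $\beta=\frac2\pi\log\gamma$.

### 5.3 The flow

Denote quantities at scale $j+1$ by a prime, and let $\mathbf v=(u,w)$. We claim that
$$g^{P\prime}=g^P+\beta\pi_P(g^P)^2+\mathfrak e^P,\qquad z'=z+\mathfrak e^z,\qquad\zeta u'=u+\beta u^2+\mathfrak e^S.\tag{5.2}$$
Here $|\pi_P|\le1$, and $\pi_P=1,0,0,-1$ for $P=1,\ \sigma_z\otimes1,\ 1\otimes\sigma_z,\ \sigma_z\otimes\sigma_z$. The errors are analytic in $(\mathbf v,R)$ and satisfy
$$\begin{aligned}|\mathfrak e|&\le C\big[(N^{-1}+a_j)|\mathbf v|^2+(|\mathbf v|+\|R\|)\|R\|+|\mathbf v|^3\big],\\ |\partial_{\mathbf v}\mathfrak e|&\le C\big[(N^{-1}+a_j)|\mathbf v|+\|R\|+|\mathbf v|^2\big],\qquad|\partial_R\mathfrak e|\le C(|\mathbf v|+\|R\|).\end{aligned}\tag{5.3}$$

By analyticity, it suffices to compute the quadratic part of $Q_j$ on local terms. It consists of two vertices joined by $q\ge1$ lines, which carry $\mathcal G_{\ge j}^{\otimes q}-\mathcal G_{\ge j+1}^{\otimes q}$. There are no self-contractions.

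- Graphs with one line have no local part, because $\mathcal G_j$ vanishes near $s=0$.
- Two lines between $z$ and $G$ produce a term with both legs in one cell. It does not contribute to $z$.
- Three lines between two quartic vertices contain at most one flavor loop. They contribute $O(|G|^2/N)$ to $z$.
- Two lines between $G$ and $G$, or between $G$ and $S$, contribute $O(|\mathbf v|^2/N)$ unless they form a flavor loop.

It remains to evaluate that loop. In cell variables, $D=i\sum_\nu\Gamma_\nu p_\nu+O(|p|^2)$, with $\Gamma_0=\sigma_x\otimes1$ and $\Gamma_1=\sigma_z\otimes\sigma_x$. Also $\int_p(\chi_j^2-\chi_{j+1}^2)/s^2=\beta+O(a_j)$. The loop between $P$ and $P'$ therefore equals
$$\tfrac{N\beta}2\sum_\nu\operatorname{tr}(P\Gamma_\nu P'\Gamma_\nu)+O(Na_j)=4N\big(\beta\pi_P\delta_{PP'}+O(a_j)\big).$$
The quartic coefficient $g^P/8N$ thus changes by $2(g^P/8N)^2\cdot4N\beta\pi_P$, and $S$ changes by $\beta uS$. This proves (5.2) and (5.3).

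Lemma 5.2 also gives
$$\|R'\|\le\tfrac12\|R\|+C\|U\|^2 .\tag{5.4}$$

Suppose that $N^{-1}+a_j\le\theta^2$, and consider the domain
$$\mathcal D=\big\{0<u\le\theta^3,\quad|w|\le\theta u,\quad\|R\|\le\theta^2u\big\}.$$
In $\mathcal D$ we have $|\mathfrak e|\le C\theta^2u^2$, and hence
$$u'=u+\beta u^2(1+O(\theta^2)),\qquad\zeta=1+O(\theta^2u),\qquad|w'|\le\theta u+C\theta^2u^2\le\theta u' .\tag{5.5}$$
Together with (5.4), this shows that a trajectory can leave $\mathcal D$ only through $u>\theta^3$.

Our trajectory does enter $\mathcal D$. Up to $j_0=\lfloor(1-\theta/4)/(\beta g)\rfloor$, equation (5.2) is an Euler scheme of step $\beta g$ for $\dot x_P=\pi_Px_P^2$, where $x_P=g^P/g$. Induction and the discrete Gronwall inequality give, for $j\le j_0$,
$$\|R_j\|=O_\theta(g^2),\qquad\Xi_j=1+o(1),\qquad g_j^P=\frac g{1-\pi_P\beta gj}+o(g)\quad\text{for diagonal }P,$$
while the other couplings are $o(g)$. At $j_0$ we therefore have $u=(4/\theta+o(1))g$ and $|w|\le2g$.

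Let $n$ be the first scale with $u_n\ge\theta^3/2$. Summing (5.4) and (5.5) gives
$$n\log\gamma=(1+O(\theta))\frac\pi{2g},\qquad\Big(\frac{\Xi_j}{\Xi_n}\Big)^{\pm1}\le C\Big(\frac{u_n}{u_j}\Big)^{1/4},\qquad\sum_{j<n}(\|R_j\|+u_j^2)\frac{\Xi_j^2}{\Xi_n^2}\le C.\tag{5.6}$$

### 5.4 The reference model

Let $k$ be the first scale with $u_k\ge\delta$. Then $k\to\infty$, while $n-k\le C/\delta$.

Fix a smooth real multiplier $\mathsf k$, even in each coordinate, equal to $1$ near $p=0$ and to $0$ near the other three zeros of $s$. With $J_x=(\rho_k\bar\psi)_x\cdot(\rho_k\psi)_x$, start a second trajectory at scale $k$ from
$$\tilde V_k=\frac{\tilde g}{2N}(J,\mathsf kJ)+\tilde g\,(h,\mathsf kJ).$$
This interaction has all the symmetries used above, and $\tilde u_k=\tilde S_k=\tilde g$.

Before composition with $\rho_k$, its kernels have range $O(1)$. The Taylor expansion in Lemma 5.2 then shows that it differs from its local part by $O(\tilde ga_k)$ in norm. Wick ordering adds a term of norm $O(\tilde g/N)$. So this trajectory starts in $\mathcal D$, and the last two bounds in (5.6) hold for it, with $\tilde\Xi_k=1$.

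Increase $\tilde g$ from zero until $\tilde u_n=u_n$ for the first time. This is possible by continuity and (5.5). Both $1/\tilde g-1/u_n$ and $1/u_k-1/u_n$ equal $\beta(n-k)(1+O(\theta^2))$. Hence $\tilde g\in[u_k/2,2u_k]$.

**Lemma 5.3.** $\|U_n-\tilde U_n\|_n\le C\sqrt\delta$.

*Proof.* At each scale put
$$x=|u-\tilde u|,\qquad d=\max\big(|w-\tilde w|,\ \theta^{-1}\|R-\tilde R\|\big),\qquad\Delta=\max(x,d),\qquad\bar u=u+\tilde u .$$
By (5.3), $|\mathfrak e-\tilde{\mathfrak e}|\le C\theta\bar u\Delta$. Since $\zeta-1=(\mathfrak e^S-\mathfrak e^1)/u'$, we also have $|\zeta-\tilde\zeta|\le C\Delta$. Lemma 5.2 then gives $\|R'-\tilde R'\|\le(\theta/2+C\bar u)\Delta\le\theta\Delta$. Combining these bounds with (5.2),
$$d'\le(1+C\theta\bar u)\Delta,\qquad x'\ge(1+\beta\bar u)x-C\theta\bar u\Delta .$$
If $x>d$ at some scale, these inequalities imply $x'>d'$, and so $x>d$ at all later scales. This contradicts $x_n=0$. Hence $\Delta=d$ throughout, and by (5.5)
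$$d_n\le d_k\prod_{j=k}^{n-1}(1+C\theta\bar u_j)\le C\delta\,(u_n/\delta)^{1/2}.\qquad∎$$

Define $m>0$ by the gap equation of the reference model,
$$\frac1{\tilde g}=\int_p\frac{\chi_k^2}{s^2+\chi_k^2m^2}.\tag{5.7}$$

**Lemma 5.4.** *We have $\tilde\Xi_n=1+o(1)$ and $m\le a_n\le C(\theta)m$.*

*Proof.* Let $b=\int_p(\chi_k^2-\chi_n^2)/s^2$. Run the reference flow with a variable initial coupling $t$, without rescaling the source, and only to first order in $h$. For $t\in[0,\tilde g]$ the source-free part stays in $\mathcal D\cup\{0\}$, and the part linear in $h$ is bounded. There are at most $C/\delta$ steps. So the final coefficients $u(t)$ and $S(t)$ are analytic and bounded in a complex neighborhood of $[0,\tilde g]$, uniformly in $N$ and $k$.

Their Taylor coefficients at $t=0$ are finite sums of Feynman graphs. The lines are *hard*, $\mathcal G_{\ge k}-\mathcal G_{\ge n}$, or *soft*, $\mathcal G_{\ge n}$, and the hard lines connect the graph. Apart from its power of $N$, each graph is bounded uniformly in $k$.

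Regard each closed fermion loop, each open fermion line and the source as a node, and each factor $\mathsf k$ as an edge. A graph is then suppressed by at least $1/N$ unless these nodes and edges form a tree. A closed loop cannot be a leaf, because the covariances vanish on the diagonal. So the tree is a chain of two-line loops at zero momentum. Each loop contains a hard line, and so contributes $b$.

The coefficient of $t^q$ in both $u(t)$ and $S(t)$ is therefore $b^{q-1}+O(1/N)$. Vitali's theorem, applied along subsequences on which $b$ and $\tilde g$ converge, gives
$$1/\tilde g-b=1/u_n+o(1),\qquad\tilde\Xi_n=S(\tilde g)/u(\tilde g)=1+o(1).$$

Finally, $b=\frac2\pi\log(a_k/a_n)+O(1)$, and the right-hand side of (5.7) is $\frac2\pi\log_+(a_k/m)+O(1)$. Hence $\frac2\pi\log(a_n/m)=1/u_n+O(1)$, with $u_n\asymp\theta^3$. ∎

## 6 Proof of Proposition 4.2

Choose an even $\ell$ such that $L_*=4\ell$ satisfies $K\le mL_*\le2K$, and put
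$$\mathfrak m=m\,\Xi_n/\tilde\Xi_n .$$
Item 1 follows from (5.6) and Lemma 5.4, if $\theta$ is small compared with $\eta$.

In the rest of this section $\mathbb T$ is a small torus and $A$ is a block or a domino. For complex $\tau$ with $|\tau|\le2$, set
$$h=\frac{\tau\mathbb 1_A}{m|A|},\qquad h^\circ=\frac{\tilde\Xi_n}{\Xi_n}h,\qquad X=\frac{\phi_A}{\mathfrak m}.$$
Then $\|h\|_\infty\le Cm/K^2$, and Gaussian integration gives
$$Z\langle e^{N\tau X}\rangle=(\det D)^Ne^{Ng(h^\circ,h^\circ)/2}\,\mathbb E_{D^{-1}}e^{V_0}\big|_{\psi=0,\ \text{source }h^\circ}.\tag{6.1}$$

### 6.1 Reduction to finitely many modes

Run (5.1) on $\mathbb T$, with the same numbers $\zeta_j$, and call the result $V_j^{\mathbb T}$. Let $\epsilon_j$ be its distance from the periodization of $V_j$ in the norm $\|\cdot\|_{a_j,19\kappa}$.

The rapid decay of $\mathcal G_j$ gives the hypothesis of Lemma 5.1(3) with $\vartheta=C(a_jL_*)^{-3}$. Lemmas 5.1 and 5.2 then yield
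$$\epsilon_{j+1}\le2C_0\gamma\,\epsilon_j+C(a_jL_*)^{-3}.$$
Since $\gamma\gg C_0$, induction gives $\epsilon_j\le C(a_jL_*)^{-3}$ for $j\le n$.

Next consider the $\psi$-independent term produced at step $j$. It is even in the source, by Chiral symmetry, and the source at that step satisfies $\|\Xi_jh^\circ\|_\infty\le a_j$. By Lemma 5.1, this term equals $|\mathbb T|$ times a real number independent of $\mathbb T$ and $\tau$, up to an error
$$CN|\mathbb T|\Big[a_j^2(a_jL_*)^{-3}+(\|R_j\|+u_j^2)\|\Xi_jh^\circ\|_\infty^2\Big].$$
Here we used that terms of degree at least two in the source belong to $R_j$ or to the nonlinear part of the step. By (5.6), these errors sum to at most $CN/K$. The Gaussian prefactor in (6.1) is also $e^{O(N/K)}$.

The same estimates hold for the reference trajectory. Define
$$W=(V_n^{\mathbb T}-\tilde V_n^{\mathbb T})(\psi,\tilde\Xi_nh).$$
By Lemmas 5.3 and 5.4, for $\delta$ small enough,
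$$a_n^2|\mathbb T|\,\|W\|_{a_n,19\kappa}\le C/K+C(\theta)K^2\sqrt\delta\le C/K.\tag{6.2}$$

Now write $e^{V_n^{\mathbb T}}=e^{\tilde V_n^{\mathbb T}}e^W$, and undo the reference flow from scale $n$ back to scale $k$. This restores a field $\Psi$ of covariance $\mathcal G_{\ge k}$. Comparing covariances, the argument of $W$ can be realized as
$$\psi=\chi_n\Psi+\psi',$$
where $\psi'$ is independent of $\Psi$ and has covariance $\chi_n(1-\chi_n)D^{-1}$.

On bilinears in $\Psi$, the multiplier $\mathsf k$ acts as the projection onto momenta $|q|\le10a_k$. We can therefore linearize $\tilde V_k$ with a real field $\sigma$ that has only these momenta. The space of such fields has dimension at most $C(a_kL_*)^2$, which is bounded as $g\to0$ and $N\to\infty$. We obtain
$$Z\langle e^{N\tau X}\rangle=e^{|\mathbb T|\mathsf e+N\mathcal R(\tau)}\int d\tilde P(\sigma)\,e^{N\tau\sigma_A/m}F(\sigma,\tau),\qquad F=(\det D)^N\,\mathbb E\,e^{(\sigma,\bar\Psi\Psi)+W}.\tag{6.3}$$
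The ingredients are as follows.

- $\tilde P$ is the Gaussian probability measure with weight $e^{-N(\sigma,\sigma)/2\tilde g}$.
- $\mathsf e$ is real and independent of $\mathbb T$ and $\tau$.
- $|\mathcal R|\le C/K$.
- $\mathcal R$ and $F$ are analytic in $\tau$ and real at $\tau=0$.

### 6.2 The determinant

Write $\sigma=\sum_q\hat\sigma_qe^{iqx}$ and $t^2=\sum_q|\hat\sigma_q|^2$. Put
$$\omega=(s^2+\chi_k^2t^2)^{1/2},\qquad v=\chi_k/\omega,\qquad T=\omega^{-1/2}\big(D-\chi_k^{1/2}\sigma\chi_k^{1/2}\big)\omega^{-1/2}.$$
Let $\operatorname{Det}T=\prod_i\max(\mathsf s_i,\frac12)$, where the $\mathsf s_i$ are the singular values of $T$.

**Lemma 6.1.** *The following bounds hold.*

1. *$|F|\le e^{CN/K}(\det\omega\cdot\operatorname{Det}T)^N$.*
2. *If all $\mathsf s_i\ge\frac12$, then $F(\sigma,0)\ge e^{-CN/K}|\det\omega\cdot\det T|^N$.*
3. *$\operatorname{Det}T\le1$. If some $\mathsf s_i<\frac12$, then $\operatorname{Det}T\le e^{-1/6}$. If $t\in[m/2,2m]$, then $\operatorname{Det}T\le e^{-c(t^2-\hat\sigma_0^2)/m^2}$.*

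*Proof.* Substitute $\Psi=\chi_k^{1/2}\omega^{-1/2}\Phi$. Each flavor then carries the weight $\det\omega\cdot e^{-\bar\Phi T\Phi}$.

The integral of $q$ pairs $\Phi(f)\bar\Phi(f')$ against $e^{-\bar\Phi T\Phi}$ is bounded by $\prod\|f\|\|f'\|$ times the product of all but the $q$ smallest singular values. This last product is at most $2^q\operatorname{Det}T$. In our case $f$ and $f'$ are of the form $\omega^{-1/2}\chi_n\delta_x$, so their squared norms are at most $\kappa^2a_n$. The field $\psi'$ has Gram constant $\kappa$. Expanding $e^W$ and using (6.2) proves item 1.

Under the hypothesis of item 2, $F/(\det\omega\det T)^N$ is a Gaussian expectation of $e^W$. Its covariance is real and has Gram constant $2\kappa$, and hence decay constant at most $Ca_n^2|\mathbb T|$. By (6.2) and Lemma 5.1(2), this expectation is the exponential of a real number of size $O(N/K)$. Since $N$ is even, item 2 follows.

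For item 3, note that the antisymmetric and symmetric parts of $T$ are orthogonal in the Hilbert–Schmidt product, and that $s^2/\omega^2+t^2v^2=1$. Hence
$$\sum_i(\mathsf s_i^2-1)=-\frac12\sum_q|\hat\sigma_q|^2\sum_p(v_p-v_{p+q})^2 .$$
We also have $\log\max(\mathsf s,\frac12)\le\frac12(\mathsf s^2-1)$, with a margin of at least $\frac16$ when $\mathsf s<\frac12$. This gives the first two assertions.

For the third, we show that the sum over $p$ is at least $c/m^2$ for every $q\ne0$.

- If $|q|\le m$, use the momenta with $m\le|p|\le2m$ and $p\cdot q\ge\frac12|p||q|$. There are at least $cK^2$ of them, and for each one $v_p-v_{p+q}\ge c|q|/m^2\ge c/(Km)$.
- If $|q|>m$, use the momenta with $|p|\le m/100$. For these $s(p+q)\ge m/2$. Since $v\le(s^2+t^2)^{-1/2}$, we get $v_p-v_{p+q}\ge c/m$. ∎

### 6.3 Laplace's method

Let
$$\mathcal V_{\mathbb T}(t)=|\mathbb T|\frac{t^2}{2\tilde g}-\log\det\omega,\qquad\mathcal V(t)=\frac{t^2}{2\tilde g}-\int_p\log\omega .$$
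For $t\in[m/2,2m]$, the third $p$-derivatives of $\log\omega$ are $O((s+m)^{-3})$, and so have integral $O(1/m)$. Poisson summation gives $\mathcal V_{\mathbb T}(t)=|\mathbb T|\mathcal V(t)+O(1/K)$ on this interval.

As a function of $t^2$, $\mathcal V$ is stationary at $m^2$ by (5.7), and its second derivative is at least $c/m^2$ on the same interval. The function $\mathcal V_{\mathbb T}$ is convex in $t^2$ everywhere. Hence, for all $t\ge0$,
$$\mathcal V_{\mathbb T}(t)\ge|\mathbb T|\mathcal V(m)+cK^2(t/m-1)^2-C/K .$$

Let $\mathsf d(\sigma)$ be the distance from $\sigma/m$ to the constants $\pm1$ in the normalized $L^2$ norm. Then $m^2\mathsf d^2=(t-m)^2+2m(t-|\hat\sigma_0|)$. Lemma 6.1 therefore gives
$$e^{-N(\sigma,\sigma)/2\tilde g}\,|F(\sigma,\tau)|\le\exp\big(-N|\mathbb T|\mathcal V(m)+CN/K-cN\mathsf d^2\big).\tag{6.4}$$
Because the dimension is bounded, the normalization of $\tilde P$ in the variable $\sigma/m$ is $e^{o(N)}$.

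We next bound the integral in (6.3) from below at $\tau=0$. The matrix $T$ is orthogonal when $\sigma=m$. So the set $\|\sigma-m\|_\infty\le m/N$ satisfies the hypothesis of Lemma 6.1(2), and it contributes at least
$$\exp\big(-N|\mathbb T|\mathcal V(m)-CN/K-o(N)\big).$$
The integrand can be negative only where some $\mathsf s_i<\frac12$. By Lemma 6.1, that region contributes less by a factor $e^{-N/6+CN/K+o(N)}$.

Together with (6.4), this proves item 2 of the proposition, with $f_0=\mathsf e-N\mathcal V(m)$. It also gives the representation
$$\langle e^{N\tau X}\rangle=\int d\sigma\,e^{N\tau Y}\mathcal H(\sigma,\tau),\qquad|\mathcal H|\le e^{CN/K-cN\mathsf d^2},\qquad Y=\sigma_A/m .\tag{6.5}$$
Here $\mathcal H$ is analytic for $|\tau|\le2$, and $d\sigma$ is Lebesgue measure in $\sigma/m$. On $\Lambda_{L_*}$, the Cauchy–Schwarz inequality gives $||Y|-1|\le4\mathsf d$.

### 6.4 Concentration

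Taking $\tau=\pm1$ in (6.5) gives $\langle e^{\pm NX}\rangle\le e^{CN}$. This proves item 3 for $r$ larger than an absolute constant.

Real sources cannot exclude values of $X$ between $-1$ and $1$, so we use imaginary ones. Let $x\in\mathbb R$ satisfy $||x|-1|\ge\eta$. Then
$$\big\langle e^{-N(X-x)^2/2}\big\rangle=\sqrt{\frac N{2\pi}}\int_{\mathbb R}d\tau\,e^{-N\tau^2/2-iN\tau x}\,\langle e^{iN\tau X}\rangle .$$
Since $\mu$ is a probability measure, the range $|\tau|>1$ contributes at most $2e^{-N/2}$. For $|\tau|\le1$ we insert (6.5) and split the integral over $\sigma$.

- The region $\mathsf d>\eta/8$ contributes at most $e^{CN/K-c\eta^2N+o(N)}$.
- In the region $\mathsf d\le\eta/8$ we have $|Y-x|\ge\eta/2$. Shift the segment $[-1,1]$ to $\operatorname{Im}\tau=\frac\eta2\operatorname{sgn}(Y-x)$. On the shifted segment and on the two vertical sides, $|e^{-N\tau^2/2+iN\tau(Y-x)}|\le e^{-N\eta^2/8}$.

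For $K\ge C\eta^{-2}$ and large $N$, it follows that $\langle e^{-N(X-x)^2/2}\rangle\le e^{-c\eta^2N}$. Hence $\mu(|X-x|\le c'\eta)\le e^{-c\eta^2N/2}$ for a small absolute constant $c'$. Covering a bounded range of $x$ by $O(1/\eta)$ such intervals proves item 3. ∎

## Appendix A. Proof of Theorem 3

In both cases we add a constant source $\tau$, and show that $\log Z(\tau)$ is analytic and $O(L^2)$ in a disc independent of $L$. The first derivative at $\tau=0$ vanishes by Chiral symmetry. Cauchy's estimate for the second derivative then gives $M_L^2=O(L^{-2})$.

**(a) Strong coupling.** Insert $e^{\tau\sum_x\phi_x}$, and multiply the hopping on each edge $e$ by a parameter $z_e$. Expand at $z\equiv1$ by writing, for each edge, the value at $1$ as the value at $0$ plus the integral of $\partial_{z_e}$. Divide by $\int\phi^Ne^{\tau\phi}dP$ at every site. The result is a gas of vertex-disjoint connected edge sets $F$.

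For $|z_e|\le\mathsf r$, Hadamard's inequality gives $|\det(D_z-\phi)|\le\prod_x(\phi_x^2+\mathsf r^2)^{1/2}$. For even $N$,
$$\frac{\int(\phi^2+\mathsf r^2)^{N/2}dP}{\int\phi^NdP}=\sum_{j=0}^{N/2}\frac{(\mathsf r^2N/g)^j}{j!}\prod_{i<j}\frac{N/2-i}{N-1-2i}\le e^{\mathsf r^2N/g}.$$
Suppose that $g\ge\mathsf r^2N$. For small $|\tau|$, each site then contributes a factor at most $3$. Cauchy's estimate in the $z_e$ bounds the activity of $F$ by $(9/(\mathsf r-1))^{|F|}$. If $\mathsf r$ is a large absolute constant, the cluster expansion converges [KP]. ∎

**(b) The plaquette model.** Let $D_\square$ be the part of $D$ that acts inside cells, and put $D_t=D+tD_\square$. The hopping terms in the two directions still anticommute, so
$$-D_t^2=t^2/2+(1+t)s^2 .$$
Consequently, the restriction of $D_t^{-1}$ to a cell is $-\mathsf c_L(t)D_\square$, where
$$\mathsf c_L(t)=\frac1{L^2}\sum_p\frac{t+s^2}{t^2/2+(1+t)s^2}.$$
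Wick ordering the plaquette interaction $V$ with respect to $D_t^{-1}$ gives
$$V=\;:\!V\!:\;-\frac\lambda N\mathsf c_L(t)\,\bar\psi D_\square\psi+\text{const}.$$
We have $\lim_{t\to0}\lim_{L\to\infty}\mathsf c_L(t)=1$. So for small $\lambda$ and large $L$, the equation $t=(\lambda/N)\mathsf c_L(t)$ has a solution in $[\lambda/2N,2\lambda/N]$. With this $t$, the model is exactly the one with massive covariance $D_t^{-1}$ and interaction $:\!V\!:$.

Add the source $\tau\sum_x(\bar\psi\psi)_x$ with $|\tau|\le ct$, and split the covariance at $a=\sqrt\lambda$. A dyadic decomposition gives the following constants, in unweighted norms.

- The part $(1-\chi(s/a))D_t^{-1}$ has Gram constant $O(1)$ and decay constant $O(1/a)$ at scale $1$.
- The part $\chi(s/a)D_t^{-1}$ has Gram constant $O(1)$ and decay constant $O(a/t)$ at scale $a$.

Integrate out the first part using Lemma 5.1, which applies because $\lambda/a$ is small. At first order we obtain the source term, together with $V$ Wick ordered with respect to the second part. Their norm at scale $a$ is $O(\lambda+|\tau|/a)$. The higher orders have norm $O(\lambda^2/a)$ at scale $1$, and hence $O(\lambda^2/a^2)=O(\lambda)$ at scale $a$.

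The second integration therefore converges provided that
$$\frac at\Big(\lambda+\frac{|\tau|}a\Big)\le2N\sqrt\lambda+\frac{|\tau|}t$$
is small. This holds when $\lambda N^2\le c$. ∎
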